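# A short proof of the index theorem for projective families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathai, Melrose and Singer proved that the analytic and topological indices of a projective family of elliptic pseudodifferential operators agree in the twisted $K$-theory of the base. We give a direct proof. An explicit homotopy moves the symbol, together with its twisting, from the fibre into the parameter space. What remains in the fibre is one untwisted family, whose index is computed by hand. No earlier index theorem is assumed.

## Introduction

This paper gives a short proof of the index theorem of Mathai, Melrose and Singer [14]. The data are a fibration of compact manifolds
$$\phi\colon M\longrightarrow X$$
with closed fibres $M_b$ of dimension $n$, a bundle $\mathcal A$ of matrix algebras (an Azumaya bundle) over $X$, and a family of elliptic pseudodifferential operators on the fibres. The bundles on which the operators act are defined locally over $X$, and patch only up to the scalar cocycle of $\mathcal A$. The theorem identifies the index bundle with the topological index of the symbol in $K^0(X,\mathcal A)$. We prove it integrally and for every such family. The Atiyah–Singer theorem [3] for $\phi$ is the case $\mathcal A=\mathbb C$.

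The idea is to keep the fibres fixed and enlarge the base. Embed $T=T(M/X)$ in $X\times\mathbb C^N$, regard $w\in\mathbb C^N$ as a parameter, and multiply the symbol $\sigma$ by the Bott class in $w$. This multiplies the analytic index by the Bott class. We then deform the product so that its factors exchange roles. The parameter now carries the Gysin image of $\sigma$, and the fibre carries an untwisted class $\delta$ supported on the diagonal. The analytic index is linear over the parameter space, so it only remains to check that $\delta$ has index $1$.

The proof in [14] follows Atiyah and Singer [2, 3]. It verifies four axioms for each index and shows that the axioms determine the index. Its hardest step is multiplicativity, which needs tensor products of operators on a sphere bundle over $M$, and such products are not pseudodifferential. A second route, indicated in [14], quotes the equivariant families index theorem. Later treatments, which reach other twistings, use semiclassical quantization [15] or deformation groupoids [6]. These introduce a further index map, which must be compared with the pseudodifferential one; see [15, 5]. The superconnection proof in [4] gives the cohomological formula for Dirac families.

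The argument below needs no tensor product of operators, no excision theorem for elliptic operators, no deformation of the calculus and no proof that the topological index is independent of the embedding. We quote only the formal properties of $K$-theory, the basic pseudodifferential calculus and elementary Fredholm theory. Bott periodicity serves only to define the topological index.

Several ideas are borrowed. Exchanging two factors under a natural, linear, normalized index map is Atiyah's rotation trick from his proof of periodicity [1]. As I recall it, Higson [9] also combines auxiliary families with a rotation to prove the untwisted index theorem, using the tangent groupoid; that is the closest precedent known to me. The diagonal class is familiar from Poincaré duality in $K$-theory [7, 13]. Our model operator is an order-zero variant of the usual Bott operator [11, §19.2], and its kernel is found by Witten's identity [18].

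Section 1 fixes the language of twisted $K$-theory. Section 2 defines the analytic index over any parameter space, and Section 3 writes the topological index in coordinates. The index of $\delta$ is computed in Section 4. Section 5 contains the homotopy and the theorem.

## 1 Preliminaries on twisted $K$-theory

For the material in this section see [8], [12, Chapter II] and [10, Chapter 4]. All spaces are second countable, locally compact and Hausdorff, and come with a map to $X$. Pull-backs of $\mathcal A$ are again written $\mathcal A$.

### 1.1 Projective bundles as modules

An *$\mathcal A$-bundle* is a complex vector bundle with a unital fibrewise right action of $\mathcal A$. Maps between $\mathcal A$-bundles are $\mathcal A$-linear, and metrics are chosen compatible with a fixed $C^*$-structure on $\mathcal A$. Over a compact space $Z$, the $\mathcal A$-bundles are the direct summands of the bundles $\mathcal A^l$. They correspond to the finitely generated projective $C(Z,\mathcal A)$-modules.

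This is the setting of [14] in other words. A local trivialization of $\mathcal A$, with lifted transition maps, gives a projective bundle $E_\tau$ with $\operatorname{End}(E_\tau)=\mathcal A$. For any projective bundle $E$ the scalar cocycles cancel in $\operatorname{Hom}(E_\tau,E)$, which is therefore an $\mathcal A$-bundle. This is an equivalence of categories, with inverse $\,\cdot\otimes_{\mathcal A}E_\tau$. Since $E_\tau$ comes from $X$, it turns projective families into ordinary families commuting with $\mathcal A$. It respects kernels and tensor products with ordinary bundles, so it respects the constructions of both indices.

### 1.2 Triples

Put $K_c(Z,\mathcal A)=K_0(C_0(Z,\mathcal A))$, which is $K^0(Z,\mathcal A)$ for compact $Z$. We write $K_c(Z)$ when $\mathcal A=\mathbb C$. An open inclusion induces an extension map, always denoted $\operatorname{ext}$.

A *triple* is a map $\alpha\colon E^+\to E^-$ of $\mathcal A$-bundles, and its *support* is the set where it is not invertible. For a compact pair $(Z,Z_0)$, the group $K_c(Z\setminus Z_0,\mathcal A)$ consists of the triples on $Z$ invertible over $Z_0$, modulo homotopy and addition of invertible triples. This is the difference construction [10, §4.3] for the surjection $C(Z,\mathcal A)\to C(Z_0,\mathcal A)$. We use it in the following standard forms.

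**(K1)** A compactly supported triple on $Z$ has a class in $K_c(Z,\mathcal A)$, unchanged by homotopies with compact support in $Z\times[0,1]$. If the support lies in an open set, the class is the extension of the class of the restricted triple.

**(K2)** If at most one of two triples is twisted, their graded tensor product $\alpha\cdot\beta$ is a triple supported on the intersection of their supports. For spaces $Y,Y'$ over $Z$, this multiplies classes on $Y$ and $Y'$ to give a class on $Y\times_ZY'$. The product commutes with extension in each variable.

**(K3)** Let $V$ be a Euclidean vector bundle over a compact space $Z$. A *symbol* is an isomorphism, over the sphere bundle of $V$, between the pull-backs of two $\mathcal A$-bundles on $Z$. Extended homogeneously with degree one, it is a triple supported in the zero section. This identifies $K_c(V,\mathcal A)$ with the symbols modulo homotopy and addition of bundle isomorphisms.

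For a vector $v$ in a Hermitian vector space $H$, let $c(v)=v\wedge{}+(v\wedge{})^*$ act on $\Lambda H$. Then $c$ is real-linear and
$$c(v)c(v')+c(v')c(v)=2\operatorname{Re}\langle v,v'\rangle .$$
Write $\lambda(v)\colon\Lambda^+H\to\Lambda^-H$ for the part of $c(v)$ mapping even to odd forms. It is invertible for $v\ne0$, and $\lambda(v\oplus v')=\lambda(v)\cdot\lambda(v')$. On a Hermitian vector bundle, $\lambda$ is the Thom class. As in [2], we identify $T\mathbb R^N$ with $\mathbb C^N$ by $(x,\xi)\mapsto x+i\xi$, and $-i\partial/\partial x_j$ has symbol $\xi_j$.

## 2 The analytic index

Identify $T=T(M/X)$ with its dual by a fibre metric. For a space $Y$ over $X$ put $T_Y=Y\times_XT$. This is the vertical tangent bundle of the pulled-back fibration $Y\times_XM\to Y$.

Let $\mathcal P_b$ be the norm closure of the classical pseudodifferential operators of order zero on $L^2(M_b)$. It contains multiplication by continuous functions. The principal symbol gives an exact sequence
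$$0\longrightarrow\mathcal K(L^2(M_b))\longrightarrow\mathcal P_b\longrightarrow C(S^*M_b)\longrightarrow0,$$
on which diffeomorphisms act continuously [2, §5], [3, §1]. Thus the $\mathcal P_b$ form a bundle $\mathcal P$ of $C^*$-algebras over $X$.

Suppose first that $Y$ is compact. The symbol map on $C(Y,\mathcal P\otimes\mathcal A)$ has dense range, by a partition of unity. Being a $*$-homomorphism, it is onto. Given a symbol $\sigma\colon E^+\to E^-$ on $T_Y$, write $E^\pm$ as summands of $\mathcal A^l$, lift the matrix entries of $\sigma$, and compress to $E^\pm$. The result is a *quantization* of $\sigma$: a continuous family $P$ of $\mathcal A$-linear Fredholm operators $L^2(E^+)\to L^2(E^-)$ on the fibres, with symbol $\sigma$.

Choose an $\mathcal A$-bundle $G$ on $Y$ and a map $g\colon G\to L^2(E^-)$ such that $P+g\colon L^2(E^+)\oplus G\to L^2(E^-)$ is onto at every point. One can take $G$ free, since by compactness finitely many sections of $E^-$ span all the cokernels. Set
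$$\operatorname{index}P=[\ker(P+g)]-[G]\in K^0(Y,\mathcal A).\tag{1}$$
For a second choice $(G',g')$, the exact sequence
$$0\to\ker(P+g)\to\ker(P+g+g')\to G'\to0$$
and its counterpart with $g$ and $g'$ exchanged show that (1) is independent of the choice.

For $Y=X$, formula (1) is the definition of $\operatorname{index}_a$ in [14]. A family of order $d$ is reduced to order zero by composing with $(1+\nabla^*\nabla)^{-d/2}$, where $\nabla$ is an $\mathcal A$-linear connection along the fibres. This is an invertible pseudodifferential family with positive scalar symbol [17], so it changes neither the index nor the symbol class.

**Lemma 1.** *For compact $Y$, formula (1) defines a homomorphism*
$$I_Y\colon K_c(T_Y,\mathcal A)\longrightarrow K^0(Y,\mathcal A).$$
*It commutes with pull-back by maps of compact spaces over $X$. If $\alpha$ is a class on $Y$ and $\beta$ a class on $T_Y$, at most one of them twisted, then $I_Y(\alpha\cdot\beta)=\alpha\cdot I_Y(\beta)$.*

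*Proof.* Both $P$ and $g$ can be pulled back, so (1) commutes with pull-back. Applied to $Y\times[0,1]$, this shows that (1) is homotopy invariant. Two quantizations of a symbol are joined by a straight line, and a homotopy of symbols can be quantized over $Y\times[0,1]$. Also (1) is additive and vanishes on bundle isomorphisms. So $I_Y$ is well defined by (K3).

For the last assertion we may take $\alpha$ to be the class of a bundle $H$ on $Y$. Tensoring $P$ and $g$ with the identity of $H$ tensors both terms of (1) with $H$. ∎

Noncompact parameter spaces require no further analysis.

**Proposition 1.** *The maps $I_Y\colon K_c(T_Y,\mathcal A)\to K_c(Y,\mathcal A)$ can be defined for all $Y$ over $X$, so that:*

*(a) if $U\subset Y$ is open, then $I_Y\circ\operatorname{ext}=\operatorname{ext}\circ I_U$;*

*(b) if $Y\to Z$ is a map over $X$ with $Z$ compact, $\alpha$ is a class on $Y$ and $\beta$ a class on $T_Z$, at most one of them twisted, then*
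$$I_Y(\alpha\cdot\beta)=\alpha\cdot I_Z(\beta).$$

*Proof.* Given $Y\to Z$ with $Z$ compact, let $Y_Z^+\subset(Y\cup\{\infty\})\times Z$ be the union of the graph and $\{\infty\}\times Z$. This compact space contains $Y$ as an open subset and retracts onto the complement $Z$. Hence extension is injective and identifies
$$K_c(Y,\mathcal A)=\ker\big(K^0(Y_Z^+,\mathcal A)\to K^0(Z,\mathcal A)\big).$$
The same holds for $T_Y\subset T_{Y_Z^+}$, whose complement is $T_Z$.

Take $Z=X$. By Lemma 1, $I_{Y_X^+}$ maps one kernel into the other, and we define $I_Y$ to be its restriction. For compact $Y$ nothing changes, since then $Y_X^+=Y\sqcup X$. Property (a) is naturality for the map $Y_X^+\to U_X^+$ that sends $Y\setminus U$ to the section at infinity.

For (b), extend to $Y_Z^+$. By (a), (K2) and Lemma 1,
$$\operatorname{ext}I_Y(\alpha\cdot\beta)=I_{Y_Z^+}\big((\operatorname{ext}\alpha)\cdot\beta\big)=(\operatorname{ext}\alpha)\cdot I_Z(\beta)=\operatorname{ext}\big(\alpha\cdot I_Z(\beta)\big),$$
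and this extension map is injective. ∎

## 3 The topological index

Choose an embedding $f\colon M\to X\times\mathbb R^N$ over $X$, and use the induced fibre metric. We regard each $M_b$ as a submanifold of $\mathbb R^N$ and omit $b$ from the notation. The fibrewise differential $Df$ embeds $T$ in $W=X\times\mathbb C^N$ as the set of points $z=x+i\xi$ with $x\in M$ and $\xi\in T_x$.

For $m\in M$ let $\nu_m=T_m^\perp\subset\mathbb R^N$, and let $p_m$ be the orthogonal projection onto $T_m$, extended complex-linearly. By the tubular neighbourhood theorem, for small $\rho>0$ the points
$$w=z'+v,\qquad z'=m+i\eta\in T,\quad v\in\nu_m\otimes\mathbb C,\quad|\operatorname{Re}v|<\rho,\tag{2}$$
form an open set $U\subset W$, on which the decomposition (2) is unique and continuous. Indeed $\operatorname{Re}w$ determines $m$, and then $\eta=p_m\operatorname{Im}w$. Thus $U$ is a tubular neighbourhood of $T$, with complex normal bundle $\nu\otimes\mathbb C$. We regard $U$ as a space over $M$ by $w\mapsto m$.

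For a symbol $\sigma$ on $T$, the Thom and Gysin maps are
$$\operatorname{Th}\sigma=[\sigma(z')\cdot\lambda(v)]\in K_c(U,\mathcal A),\qquad Df_!\,\sigma=\operatorname{ext}\operatorname{Th}\sigma\in K_c(W,\mathcal A).$$
Let $\lambda_W=[\lambda(w)]\in K_c(W)$. Bott periodicity says that multiplication by $\lambda_W$ is an isomorphism $j_!\colon K^0(X,\mathcal A)\to K_c(W,\mathcal A)$. The topological index is
$$\operatorname{index}_t=j_!^{-1}\circ Df_!.$$

## 4 The index of the diagonal class

Nothing in this section is twisted. For $(m,x)\in M\times_XM$ put
$$u=p_m(x-m)\in T_m.$$
The derivative of $x\mapsto u$ at $x=m$ is the identity. So for small $r>0$, the map $(m,x)\mapsto(m,u)$ is a diffeomorphism from a neighbourhood $O$ of the diagonal onto the bundle of open $r$-balls in $T$. In the chart $u$, a covector $\xi$ at $x$ has a coordinate $\zeta\in T_m$. Over $O$ we have
$$u=0\iff x=m,\qquad\text{and in that case }\ \zeta=p_m\xi=\xi.\tag{3}$$

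The triple $\lambda(u+i\zeta)$, acting on $\Lambda(T_m\otimes\mathbb C)$, is defined on the part of $T_M$ over $O$ and has compact support $\{u=\zeta=0\}$. The *diagonal class* is
$$\delta=\operatorname{ext}[\lambda(u+i\zeta)]\in K_c(T_M).$$
It does not change when $r$ is decreased.

We first quantize it on $\mathbb R^n$. Write $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. On $L^2=L^2(\mathbb R^n;\Lambda\mathbb C^n)$, let $F$ be the Fourier multiplier by $c(i\zeta/\langle\zeta\rangle)$. Fix a real radial function $\chi\in C_c^\infty(\{|u|<r/2\})$ with $\chi(0)=1$, and set
$$B=c(u)+\chi F\chi\colon\ \mathcal D\longrightarrow L^2,\qquad\mathcal D=\{s:\langle u\rangle s\in L^2\}.$$
This operator is odd and commutes with $\mathrm O(n)$. Let $B^\pm$ be its restrictions to even and odd forms.

**Lemma 2.** *The operator $B$ is self-adjoint and Fredholm, and $[\ker B^+]-[\ker B^-]=1$ in the representation ring of $\mathrm O(n)$.*

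*Proof.* For $0\le t\le1$ put $\chi_t=1-t+t\chi$ and $B_t=c(u)+\chi_tF\chi_t$. Each $B_t$ is a bounded symmetric perturbation of $c(u)$, so it is self-adjoint on $\mathcal D$. On Schwartz functions,
$$B_t^2=|u|^2+\chi_t^4+Q_t,\qquad Q_t=\chi_t\big(c(u)F+Fc(u)\big)\chi_t+(\chi_tF\chi_t)^2-\chi_t^4.$$
For the standard basis $e_j$ of $\mathbb R^n$, each $c(e_j)$ anticommutes with $F$. Hence $c(u)F+Fc(u)=\sum_jc(e_j)[u_j,F]$, a Fourier multiplier of order $-1$. The operators $F^2-1$ and $[F,\chi_t]$ also have order at most $-1$. So $Q_t$ is bounded from $H^{-1}$ to $L^2$. Since $\chi_t(0)=1$, the function $|u|^2+\chi_t^4$ is at least a positive multiple of $\langle u\rangle^2$. Pairing $B_t^2s$ with $s$ therefore gives
$$\|\langle u\rangle s\|\le C\big(\|B_ts\|+\|s\|_{H^{-1}}\big),$$
which extends to $s\in\mathcal D$ by density.

The inclusion $\mathcal D\to H^{-1}$ is compact, by Rellich's lemma and the weight $\langle u\rangle$. So $B_t$ has finite-dimensional kernel and closed range, and being self-adjoint it is Fredholm. The path $B_t\colon\mathcal D\to L^2$ is norm continuous and equivariant. We may thus compute the equivariant index at $t=0$.

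Take Fourier transforms, so that $u_j$ becomes $i\partial_j=i\,\partial/\partial\zeta_j$. With $h=\langle\zeta\rangle$ and $\varepsilon_j=e_j\wedge{}$,
$$B_0=\sum_j(\varepsilon_jA_j+\varepsilon_j^*A_j^*),\qquad A_j=i\big(\partial_j+(\partial_jh)\big).$$
The $A_j$ commute with each other, and $[A_j,A_k^*]=2\,\partial_j\partial_kh$. Consequently
$$\|B_0s\|^2=\sum_j\|A_js\|^2+2\sum_{j,k}\big\langle(\partial_j\partial_kh)\,\varepsilon_k^*s,\ \varepsilon_j^*s\big\rangle,$$
first for Schwartz functions and then on the whole domain. The Hessian of $h$ is positive definite at every point. So $B_0s=0$ if and only if $\varepsilon_j^*s=0$ and $A_js=0$ for all $j$. The kernel is therefore spanned by the $0$-form $e^{-h}$, which is even and invariant. ∎

**Proposition 2.** *$I_M(\delta)=1$ in $K^0(M)$.*

*Proof.* Write $\Lambda^\pm$ for the bundles $\Lambda^\pm(T_m\otimes\mathbb C)$ on $M\times_XM$. Form a bundle $E$ by gluing $\Lambda^-$ over $O$ to $\Lambda^+$ over the complement of the diagonal, using $\lambda(u)$. Then $\lambda(u)$ extends by the identity to a map $\Lambda^+\to E$ that is invertible off the diagonal.

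In the same way $\lambda(u+i\chi(u)^2\zeta)$ extends to a triple on all of $T_M$, with support $\{u=\zeta=0\}$. Over $O$, the straight line from it to $\lambda(u+i\zeta)$ keeps this support, so it represents $\delta$. Restricting to the sphere bundle and rescaling $\zeta$, we see that $\delta$ is the class of the symbol $\lambda(u+i\chi^2\zeta/|\zeta|)$. This is quantized by the family
$$P_m=\lambda(u)+\chi F\chi\colon L^2(M_{\phi(m)};\Lambda^+)\longrightarrow L^2(M_{\phi(m)};E),\qquad m\in M.$$
The second term is defined by the chart $u$ and any orthonormal frame of $T_m$; by equivariance the frame does not matter.

Split sections into their parts on the ball $|u|<r/2$ and on its complement. Both $P_m$ and $B^+$ respect this splitting. They coincide on the ball, and on the complement each is an invertible multiplication operator. So $\ker P_m=\ker B^+$, and $\ker B^-$ is a complement to the range of $P_m$. As $m$ varies, these spaces form the bundles associated to the orthonormal frame bundle of $T$ by the representations $\ker B^\pm$. Take the second bundle as $G$ in (1). The index is then their difference, which is $1$ by Lemma 2. ∎

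## 5 Proof of the index theorem

The following identity moves the symbol into the parameter space. On its right side $\delta$ is pulled back along $U\to M$.

**Proposition 3.** *For every symbol $\sigma\colon E^+\to E^-$ on $T$,*
$$\lambda_W\cdot[\sigma]=\operatorname{ext}\big(\operatorname{Th}\sigma\cdot\delta\big)\quad\text{in }K_c(T_W,\mathcal A).$$

*Proof.* Extend $\sigma$ to a triple on $T$ supported in the zero section $M$. Points of $T_W$ are pairs $(w,z)$ with $z=x+i\xi$, and the left side is the class of $\sigma(z)\cdot\lambda(w)$. We apply three homotopies, each with $0\le t\le1$.

The first is
$$\sigma(z)\cdot\lambda(tz+e^{i\pi t}w).$$
Its support is compact, since there $z\in M$ and $|w|\le|z|$. It ends at $\sigma(z)\cdot\lambda(z-w)$, which is supported in the compact set
$$\Gamma=\{(w,z):w=z\in M\}.$$
By (K1) we may now work on the open neighbourhood
$$\Omega=\{(w,z):w\in U,\ (m,x)\in O\}$$
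of $\Gamma$, where $w=z'+v$ and $z'=m+i\eta$ as in (2). After decreasing $r$, we may identify $E^\pm_x$ with $E^\pm_m$ over $O$, by extending the identity from the diagonal.

Split $z-w$ into its components in $\nu_m\otimes\mathbb C$ and $T_m\otimes\mathbb C$. They are
$$(1-p_m)(z-z')-v\qquad\text{and}\qquad\mu=u+i(p_m\xi-\eta).$$
By (3), $\mu=0$ exactly when $z=z'$. The second homotopy is
$$\big((1-t)\sigma(z)+t\sigma(z')\big)\cdot\lambda\big((1-t)(1-p_m)(z-z')-v\big)\cdot\lambda(\mu).$$
It starts at $\sigma(z)\cdot\lambda(z-w)$. On the support of the last factor we have $z=z'$, so the first two factors do not depend on $t$ there. The support therefore stays in $\Gamma$. This homotopy ends at $\sigma(z')\cdot\lambda(-v)\cdot\lambda(\mu)$.

The third is
$$\sigma(z')\cdot\lambda(-e^{i\pi t}v)\cdot\lambda\big((1-t)\mu+t(u+i\zeta)\big).$$
On its support the first factor forces $\eta=0$ and the second forces $v=0$. The argument of the third has real part $u$, so $x=m$. By (3) its imaginary part is then $\xi$, so $\xi=0$. Again the support stays in $\Gamma$.

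We end at $\sigma(z')\cdot\lambda(v)\cdot\lambda(u+i\zeta)$ on $\Omega$. By (K2), its extension to $T_U$ is $\operatorname{Th}\sigma\cdot\delta$. ∎

Propositions 1, 2 and 3 now give the result.

**Theorem 5.1** (Mathai–Melrose–Singer). *Let $\mathcal A$ be an Azumaya bundle over the base of a fibration $\phi\colon M\to X$ of compact manifolds with closed fibres. Every projective family $P$ of elliptic pseudodifferential operators associated to $\mathcal A$, with symbol class $[\sigma]\in K_c(T(M/X),\mathcal A)$, satisfies*
$$\operatorname{index}_a(P)=\operatorname{index}_t[\sigma]\quad\text{in }K^0(X,\mathcal A).$$

*Proof.* We have $\operatorname{index}_a(P)=I_X[\sigma]$, and
$$
\begin{aligned}
j_!\,I_X[\sigma]&=I_W\big(\lambda_W\cdot[\sigma]\big)&&\text{by Proposition 1(b) for }W\to X,\\
&=I_W\big(\operatorname{ext}(\operatorname{Th}\sigma\cdot\delta)\big)&&\text{by Proposition 3},\\
&=\operatorname{ext}I_U(\operatorname{Th}\sigma\cdot\delta)&&\text{by Proposition 1(a)},\\
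&=\operatorname{ext}\big(\operatorname{Th}\sigma\cdot I_M(\delta)\big)&&\text{by Proposition 1(b) for }U\to M,\\
&=Df_!\,\sigma&&\text{by Proposition 2}.
\end{aligned}
$$
Apply $j_!^{-1}$. ∎

The embedding was arbitrary, so the theorem also shows that $\operatorname{index}_t$ does not depend on it.

**Remark.** A reader who prefers to quote an index theorem needs only the non-equivariant one of [3], together with Lemma 1. Let $q\colon Y\to X$ be the Severi–Brauer bundle of minimal right ideals of $\mathcal A$, a classical splitting device (compare [16, §8.4]). Its fibres are complex projective spaces, and it carries a tautological $\mathcal A$-bundle $L$. On spaces over $Y$, tensoring with $L$ is an equivalence from ordinary bundles to $\mathcal A$-bundles. Both indices commute with this equivalence and with $q^*$, so [3] gives $q^*\operatorname{index}_a(P)=q^*\operatorname{index}_t[\sigma]$.

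Moreover $q^*$ is injective. The fibrewise Dolbeault symbol $\beta$ of $q$ has index $1$, so by Lemma 1, applied to the fibration $q$, the class $q^*\alpha\cdot\beta$ has index $\alpha$ for every $\alpha\in K^0(X,\mathcal A)$.
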